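\documentclass[10pt, twocolumn, final, journal]{IEEEtran}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}

\begin{document}
\title{A Short Proof that Competition of Wireless Providers Has a Unique and Efficient Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaji\'c, Huang, and Rimoldi considered wireless providers with limited supply who compete in prices for heterogeneous users. Their main theorem states that this two-stage game almost surely has a unique subgame perfect equilibrium, and that the equilibrium maximizes social welfare. We give a short, self-contained proof under the same assumptions. Adding the optimality conditions of two welfare problems shows that a user's optimal demand to a provider, divided by the user's marginal utility, is monotone in the quality of the channel between them. That demand is therefore ambiguous for only countably many values of the channel quality. This observation replaces all the graph theory in the original proof. A second inequality handles every price deviation. We also make explicit how the supply limit enters the equilibrium concept, and show by an example that this matters.
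\end{abstract}

\section{Introduction}

A wireless user with no contract can buy from whichever provider offers the best combination of price and channel quality. Gaji\'c, Huang, and Rimoldi \cite{GHR} modeled such a market as a game in which providers post prices and users then choose their demands. Their main result \cite[Theorem~5]{GHR} is that, for random channels and sufficiently elastic demand, the only equilibrium consists of the socially optimal allocation and its Lagrange multipliers.

The difficulty is that social welfare is not strictly concave in the demands, so the optimal allocation need not be unique. The proof in \cite{GHR} builds a bipartite graph of users and providers and shows that it almost surely has no cycle. It then reconstructs the demands with a leaf-removal algorithm and compares the supports of convex combinations of optima. We reach the theorem without any of these steps.

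This paper has three ingredients:
\begin{itemize}
\item \emph{Uniqueness from One Inequality}: We vary a single channel parameter and add the optimality conditions before and after the change (Lemma~\ref{lem:mono}). With no change, the resulting inequality says that prices are unique. With a positive change, it says that a rescaled demand is monotone, and hence unique except at countably many jumps.

\item \emph{Existence and Efficiency from a Second Inequality}: No user spends less at a provider after that provider cuts its price (Lemma~\ref{lem:cut}). It follows that the equilibria are exactly the market clearing outcomes. This step is argued only informally in \cite{GHR}.

\item \emph{An Explicit Equilibrium Concept}: The text of \cite{GHR} gives no formula for the revenue of a provider whose deviation attracts excess demand. We use the formula from the same authors' earlier paper \cite{GHR2}. Example~\ref{ex:conv} shows that uniqueness would fail if such deviations were forbidden instead.
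\end{itemize}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:opt} treats the social optimum, and Section~\ref{sec:game} proves the main theorem. Section~\ref{sec:disc} discusses the definition and the proof, Section~\ref{sec:related} reviews related work, and Section~\ref{sec:concl} concludes.

\section{Problem Formulation}
\label{sec:model}

\subsection{The game}

There are users $i=1,\dots,I$ and providers $j=1,\dots,J$. Provider $j$ owns $Q_j>0$ units of resource, and $c_{ij}>0$ is the channel quality offset between $i$ and $j$. In Stage~I the providers post prices $p_j>0$. (A zero price would earn nothing.) In Stage~II each user $i$ picks demands $q_{ij}\ge0$ to maximize
\begin{equation}
u_i(x_i)-\sum_j p_jq_{ij},\qquad\text{where } x_i=\sum_j c_{ij}q_{ij}.
\label{eq:payoff}
\end{equation}
Throughout, we write
\[
\lambda_i=u_i'(x_i),\qquad D_j=\sum_i q_{ij}
\]
for the marginal utility of user $i$ and the total demand to provider $j$. When two situations are compared, a tilde marks all quantities of the second.

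Provider $j$ can sell at most $Q_j$ units, so its revenue is $p_j\min(D_j,Q_j)$, as in \cite[Section~III]{GHR2}. Its \emph{resource constraint} is $D_j\le Q_j$.

\subsection{Assumptions}

The assumptions are those of \cite{GHR}. A fourth is added in Section~\ref{sec:game}.

\begin{assumption}
\label{as:u}
\emph{(Utilities):} Each $u_i$ is continuous, increasing, and strictly concave on $[0,\infty)$, and differentiable on $(0,\infty)$. Thus $u_i'$ is positive and strictly decreasing. We allow $u_i'(0)=\infty$. As in \cite[Appendix~B-1]{GHR}, $u_i'(x)\to0$ as $x\to\infty$. This says exactly that user $i$ has a best response to every price vector.
\end{assumption}

\begin{assumption}
\label{as:c}
\emph{(Channels):} The $c_{ij}$ are independent and have continuous distributions, meaning that no single value has positive probability. No density is required. The game is played after they are drawn.
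\end{assumption}

\begin{assumption}
\emph{(Price taking):} Each user treats the prices in \eqref{eq:payoff} as fixed.
\end{assumption}

The payoff \eqref{eq:payoff} is concave, and its partial derivative in $q_{ij}$ is $c_{ij}\lambda_i-p_j$. Hence user $i$ plays a best response if and only if, for all $j$,
\begin{equation}
c_{ij}\lambda_i\le p_j,\quad\text{with equality if } q_{ij}>0.
\label{eq:br}
\end{equation}
In particular, $0<\lambda_i<\infty$ at every best response.

\section{Social Optimum}
\label{sec:opt}

\subsection{Welfare maximization and market clearing}

Call $\bq\ge0$ \emph{feasible} if $D_j=Q_j$ for all $j$. The feasible set does not depend on $\bc$. The social welfare optimization problem is
\[
\textbf{SWO}:\quad \max\ \sum_i u_i(x_i)\quad\text{over feasible }\bq .
\]
It has a solution, since a continuous function is maximized over a compact set.

\begin{definition}
\emph{(Market clearing)} A pair $(\bp,\bq)$ is market clearing if $\bq$ is feasible and \eqref{eq:br} holds for all $i$ and $j$.
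\end{definition}

These are the KKT conditions of SWO, with $\bp$ as the vector of Lagrange multipliers. The following lemma is standard, and is verified in Appendix~\ref{app:kkt}.

\begin{lemma}
\label{lem:kkt}
A demand vector $\bq$ solves SWO if and only if $(\bp,\bq)$ is market clearing for some $\bp$. In that case $p_j=\max_i c_{ij}\lambda_i$, and every feasible $\tilde\bq$ satisfies
\begin{equation}
\sum_{i,j}\lambda_i c_{ij}\tilde q_{ij}\le\sum_i\lambda_i x_i .
\label{eq:vi}
\end{equation}
\end{lemma}

\subsection{Uniqueness of the optimal demands}

We now compare two networks that differ in one channel.

\begin{lemma}
\label{lem:mono}
Let $\tilde\bc$ be obtained from $\bc$ by adding $\delta\ge0$ to one entry $c_{ab}$. If $\bq$ solves SWO for $\bc$, and $\tilde\bq$ solves SWO for $\tilde\bc$, then
\begin{equation}
\sum_i(\lambda_i-\tilde\lambda_i)(\tilde x_i-x_i)
\le\delta\,\bigl(\lambda_a\tilde q_{ab}-\tilde\lambda_a q_{ab}\bigr).
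\label{eq:mono}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Test each solution against the other in \eqref{eq:vi}:
\begin{align*}
\sum_i\lambda_i\tilde x_i-\delta\lambda_a\tilde q_{ab}&\le\sum_i\lambda_i x_i,\\
\sum_i\tilde\lambda_i x_i+\delta\tilde\lambda_a q_{ab}&\le\sum_i\tilde\lambda_i\tilde x_i .
\end{align*}
The sum of these two inequalities is \eqref{eq:mono}.
\end{IEEEproof}

\begin{theorem}
\label{thm:unique}
With probability 1, SWO has a unique solution $\bq^*$ and a unique multiplier vector $\bp^*$. Equivalently, $(\bp^*,\bq^*)$ is the only market clearing pair.
\end{theorem}

\begin{IEEEproof}
Since $u_i'$ is strictly decreasing, the $i$th term on the left of \eqref{eq:mono} is nonnegative, and vanishes only if $\tilde x_i=x_i$. Taking $\delta=0$, we see that all solutions for a given $\bc$ have the same $x_i$. They therefore have the same $\lambda_i$ and, by Lemma~\ref{lem:kkt}, the same $p_j$.

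Now fix all offsets except $c_{ab}$. Let $R(t)$ be the set of values of $q_{ab}/\lambda_a$ over the solutions for $c_{ab}=t$. When $\delta>0$, inequality \eqref{eq:mono} gives
\[
q_{ab}/\lambda_a\le\tilde q_{ab}/\tilde\lambda_a .
\]
Thus $\sup R(t)\le\inf R(t+\delta)$, and the open intervals $(\inf R(t),\sup R(t))$ are pairwise disjoint. Each nonempty one contains a rational number, so only countably many are nonempty. For every other $t$, all solutions have the same ratio $q_{ab}/\lambda_a$, and hence the same $q_{ab}$.

By Assumption~\ref{as:c}, given the other offsets, $c_{ab}$ avoids this countable set with probability 1. So all solutions almost surely agree in coordinate $(a,b)$.\footnote{Fubini's theorem applies because the exceptional set of $\bc$ is Borel. By compactness of the feasible set and continuity of the objective, the set of $\bc$ with two solutions differing by at least $1/n$ in coordinate $(a,b)$ is closed in $(0,\infty)^{IJ}$ for each $n$.} There are finitely many coordinates, and the theorem follows.
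\end{IEEEproof}

\section{Analysis of the Two-Stage Game}
\label{sec:game}

As in \cite[Definition~3]{GHR}, an equilibrium is identified with the prices and demands that it produces.

\begin{definition}
\label{def:spe}
\emph{(Subgame perfect equilibrium, SPE)} A \emph{response rule} assigns a best response of each user to every price vector. A pair $(\bp,\bq)$ that satisfies the resource constraints is an SPE if, under some response rule that assigns $\bq$ to $\bp$, no provider can increase its revenue by changing its own price.
\end{definition}

\subsection{The users in Stage II}

\begin{assumption}
\label{as:rra}
\emph{(Relative risk aversion below 1):} For all $i$ and $x>0$, we have $-xu_i''(x)/u_i'(x)<1$.
\end{assumption}

We use only the consequence that $xu_i'(x)$ is strictly increasing.

\begin{lemma}
\label{lem:cut}
Let $\tilde\bp$ be obtained from $\bp$ by lowering $p_j$ alone, and let $\bq$ and $\tilde\bq$ be any best responses to $\bp$ and $\tilde\bp$. Then, for each user $i$,
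\[
\tilde p_j\tilde q_{ij}\ge p_jq_{ij},
\]
with strict inequality if $\tilde p_j<c_{ij}\lambda_i$.
\end{lemma}

\begin{IEEEproof}
If $\tilde p_j\ge c_{ij}\lambda_i$, then $p_j>c_{ij}\lambda_i$, so $q_{ij}=0$ by \eqref{eq:br} and the claim holds.

Otherwise $c_{ij}\tilde\lambda_i\le\tilde p_j<c_{ij}\lambda_i$, so $\tilde\lambda_i<\lambda_i$ and $\tilde x_i>x_i$. For $k\ne j$ we get $c_{ik}\tilde\lambda_i<c_{ik}\lambda_i\le p_k=\tilde p_k$, so $\tilde q_{ik}=0$. By \eqref{eq:br} and Assumption~\ref{as:rra},
\[
\tilde p_j\tilde q_{ij}=\tilde\lambda_i\tilde x_i>\lambda_ix_i\ge\lambda_ic_{ij}q_{ij}=p_jq_{ij},
\]
as required.
\end{IEEEproof}

\subsection{The providers in Stage I}

We can now prove the main theorem of \cite{GHR}.

\begin{theorem}
\label{thm:main}
Under Assumptions \ref{as:u}--\ref{as:rra}, with probability 1, SWO has a unique solution $\bq^*$ and a unique multiplier vector $\bp^*$, and $(\bp^*,\bq^*)$ is the unique SPE of the game.
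\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{thm:unique}, it suffices to show that, for every $\bc$, the SPEs are exactly the market clearing pairs.

Let $(\bp,\bq)$ be market clearing, and take any response rule that assigns $\bq$ to $\bp$. Provider $j$ earns $p_jQ_j$. At a lower price it earns less, because it sells at most $Q_j$. At a higher price it earns at most $\sum_ip_jq_{ij}=p_jQ_j$, by Lemma~\ref{lem:cut} applied to the cut from that price back to $p_j$. So $(\bp,\bq)$ is an SPE.

Conversely, let $(\bp,\bq)$ be an SPE. Then \eqref{eq:br} holds and $D_j\le Q_j$ for all $j$. Suppose that $D_j<Q_j$ for some $j$, and put $m=\max_ic_{ij}\lambda_i$. By \eqref{eq:br}, we have $0<m\le p_j$ and
\[
p_jD_j=\sum_ic_{ij}\lambda_iq_{ij}\le mD_j<mQ_j .
\]
Provider $j$ can therefore cut its price to some $\tilde p_j<m$ with $\tilde p_jQ_j>p_jD_j$. Lemma~\ref{lem:cut} is strict for a user attaining $m$, so summing it over the users gives $\tilde p_j\tilde D_j>p_jD_j$ as well. The new revenue $\tilde p_j\min(\tilde D_j,Q_j)$ thus exceeds the old revenue $p_jD_j$, a contradiction. Hence $(\bp,\bq)$ is market clearing.
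\end{IEEEproof}

Neither half of the proof depends on how the users break ties after a deviation.

\subsection{The number of users who split their demand}

The bound of \cite{GHR} on users with several providers is not needed for Theorem~\ref{thm:main}. It also follows without a graph.

\begin{corollary}
\label{cor:split}
With probability 1, at most $J-1$ users buy from more than one provider at the equilibrium.
\end{corollary}

The proof, in Appendix~\ref{app:split}, shows by a dimension count that $J$ such users would give a second solution of SWO.

\section{Discussion}
\label{sec:disc}

\subsection{The role of the supply limit}

The supply limit enters Definition~\ref{def:spe} twice. The equilibrium itself obeys the resource constraint of \cite[Section~II-A]{GHR}, and a provider whose deviation attracts excess demand sells $Q_j$, as in \cite{GHR2}. The proof in \cite{GHR} rests on the claim that demand equals supply at every equilibrium. Both conventions are needed for that claim, and for the theorem.

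\begin{example}
\label{ex:conv}
Take one user with $u(x)=2\sqrt x$, and two providers with $Q_1=Q_2=1$ and arbitrary offsets $c_1,c_2$. Let $s=c_1+c_2$. For each $t>0$, the demand $(t,t)$ is a best response to the prices $p_j=c_j/\sqrt{ts}$. If provider $j$ raises its price, it sells nothing. If it lowers its price, it attracts a demand above $ts/c_j$.

If deviations that create excess demand were forbidden, every $t$ with $\max(c_1,c_2)/s\le t\le1$ would therefore give an equilibrium. If instead excess demand were allowed at equilibrium, every $t\ge1$ would give one. Under Definition~\ref{def:spe}, only $t=1$ does.
\end{example}

The existence half of Theorem~\ref{thm:main} holds under both of these alternatives, with the same proof.

\subsection{Comparison with the graph argument}

Lemma~\ref{lem:mono} and the proof of Theorem~\ref{thm:unique} take the place of Lemmas~1 and~2, the proof of Theorem~3, the cycle analysis, and the decoding algorithm of \cite{GHR}.

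The graph argument can itself be shortened, and the shortest version we know has four steps. First, strict concavity determines the $x_i$ and the prices. Second, the support of the difference of two optima is a bipartite graph without leaves, so it contains a cycle. Third, multiplying the equalities \eqref{eq:br} around the cycle gives a polynomial identity among the offsets. Fourth, each such identity has probability zero.

Our proof replaces the first three steps by the single inequality \eqref{eq:mono}, and the fourth by the countability of disjoint intervals. It also needs less structure. If all $u_i'(0)$ are finite, then \eqref{eq:vi} is the first-order condition for a maximum over any nonempty compact convex set of nonnegative demands. Provided that this set does not depend on $\bc$, the same proof shows that the optimal demand is almost surely unique. This covers, for instance, per-user time budgets.

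The graph argument does give information that ours does not. It describes an explicit exceptional set that is independent of the utilities, and it bounds the number of indifferent users at every price vector \cite[Lemma~6]{GHR}. Neither fact is part of the main theorem.

\section{Related Work}
\label{sec:related}

The model and the statements of Theorems~\ref{thm:unique} and~\ref{thm:main} and Corollary~\ref{cor:split} are due to Gaji\'c, Huang, and Rimoldi. Their work also appeared in conference and journal form \cite{GHRconf,GHRjour}. Our numbering and our comments on their proof refer only to \cite{GHR}. We keep their plan of reading the Lagrange multipliers as prices. Lemma~\ref{lem:cut} makes rigorous their explanation that elastic demand rewards a price cut. For a monopolist and logarithmic utilities, that calculation appears in \cite{GHR2}, which also treats two providers.

Generic uniqueness is familiar in markets with linear utilities. Bonnisseau, Florig, and Jofr\'e \cite{BFJ} characterize the linear exchange economies that have a unique equilibrium allocation. Acyclic bipartite graphs are a standard tool for Fisher markets \cite{Orlin} and for competitive division \cite{BMSY}. Closer in spirit to Lemma~\ref{lem:mono} is an observation of Bogomolnaia and Moulin \cite{BM}: with linear utilities and equal incomes, valuing a good more cannot reduce an agent's competitive share of it.

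Another route to almost sure uniqueness differentiates with respect to the random parameter, through an envelope theorem \cite{MS} or the general lemma of Cox \cite{Cox}. Cox's lemma needs no convexity, but it assumes an absolutely continuous distribution and a continuously differentiable objective. In our setting, concavity lets us compare two optima directly, with no analysis of the value function and no density.

The elementary devices we use are classical. Adding two optimality inequalities to obtain monotonicity is the revealed preference method of comparative statics \cite{Samuelson}. Fixing all random weights but one, and then taking a union bound over the coordinates, is the scheme of the isolation lemma of Mulmuley, Vazirani, and Vazirani \cite{MVV}. What we add is the observation that $q_{ij}/u_i'(x_i)$ is monotone in $c_{ij}$, which lets this scheme work for the nonlinear problem SWO. We are not aware of an earlier proof of the theorem along these lines.

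\section{Conclusions and Future Work}
\label{sec:concl}

Existence, uniqueness, and efficiency of the equilibrium follow from two comparisons. Changing one channel offset shows that the social optimum is almost surely unique. Changing one price shows that the equilibria are the market clearing pairs.

The convergence of the primal-dual algorithm in \cite[Section~V]{GHR} is a separate result, which we have not treated. It would also be of interest to know for which additional constraints on the users the equilibrium remains efficient, since the optimum remains unique under any convex ones of the kind described in Section~\ref{sec:disc}.

\appendices

\section{Proof of Lemma~\ref{lem:kkt}}
\label{app:kkt}

Let $\bq$ solve SWO, and fix $j$. Since $Q_j>0$, some user $i$ has $q_{ij}>0$. For every such $i$ we have $x_i>0$, so $\lambda_i<\infty$. Moving a small amount of resource $j$ from $i$ to another user $k$ cannot increase welfare, so $c_{kj}\lambda_k\le c_{ij}\lambda_i$. Hence $p_j=\max_kc_{kj}\lambda_k$ is finite and positive, and \eqref{eq:br} holds.

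Conversely, let $(\bp,\bq)$ be market clearing. Every provider has a buyer, so \eqref{eq:br} forces $p_j=\max_ic_{ij}\lambda_i$. For feasible $\tilde\bq$, \eqref{eq:br} also gives
\[
\sum_{i,j}\lambda_ic_{ij}\tilde q_{ij}\le\sum_jp_jQ_j=\sum_{i,j}p_jq_{ij}=\sum_i\lambda_ix_i,
\]
which is \eqref{eq:vi}. With $\tilde x_i=\sum_jc_{ij}\tilde q_{ij}$, concavity now yields
\[
\sum_i\bigl(u_i(\tilde x_i)-u_i(x_i)\bigr)\le\sum_i\lambda_i(\tilde x_i-x_i)\le0 .
\]
So $\bq$ solves SWO.

\section{Proof of Corollary~\ref{cor:split}}
\label{app:split}

Suppose that $\bq^*$ is unique and that $J$ users each buy from at least two providers. For each of these users $i$, choose two of its providers $j$ and $k$. Let $\bd^i$ be the change of demand that adds $1/p_j^*$ to $q_{ij}$ and subtracts $1/p_k^*$ from $q_{ik}$. By \eqref{eq:br}, it leaves $x_i$ unchanged. It changes $(D_1,\dots,D_J)$ by a vector orthogonal to $\bp^*$.

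These $J$ vectors lie in a space of dimension $J-1$, so some nontrivial linear combination $\bd$ of the $\bd^i$ preserves every $D_j$ as well as every $x_i$. The $\bd^i$ have disjoint supports, so $\bd\ne0$. Moreover, $\bd$ vanishes wherever $\bq^*$ does. For small $\varepsilon>0$, the vector $\bq^*+\varepsilon\bd$ is therefore a second solution of SWO, a contradiction.

\end{document}
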